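# A short proof of Greenblatt's Newton polyhedron theorem for maximal averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenblatt proved that the maximal average over a hypersurface satisfying a weak Hessian condition is bounded on $L^p$ for $p>\max(2,d,m)$. Here $d$ is the Newton distance and $m$ is the largest order of a zero of a face polynomial. We give a short, self-contained proof, including the smooth case and the sharpness assertion. It uses no resolution of singularities, damping factors, analytic families of operators or local smoothing.

## 1. Introduction

Let $n\ge2$. Let $S\subset\mathbb R^{n+1}$ be, near $y=(z,g(z))$, the graph of a smooth function $g$. For a smooth cutoff $\phi$ and a Schwartz function $f$, put
$$Mf(X)=\sup_{t>0}\Big|\int_S f(X-tY)\,\phi(Y)\,dS(Y)\Big|.$$
Let $H(x)=g(z+x)-g(z)-\nabla g(z)\cdot x$, with Taylor series $\sum H_\alpha x^\alpha$ at $0$.

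The Newton polyhedron $N(H)$ is the convex hull of the sets $\alpha+[0,\infty)^n$ with $H_\alpha\ne0$. The Newton distance is $d=\min\{t:(t,\dots,t)\in N(H)\}$. For a compact face $F$ of $N(H)$, let $H_F=\sum_{\alpha\in F}H_\alpha x^\alpha$. Let $m$ be the largest order of a zero of any $H_F$ in $(\mathbb R\setminus\{0\})^n$, with $m=0$ if there is none. Set
$$p_0=\max(2,d,m).$$

**Theorem** (Greenblatt [G, Theorems 1.1 and 1.3]). *Assume:*

- **(A)** *$H$ is real-analytic, or $H$ is smooth and $N(H)$ meets every coordinate axis.*
- **(B)** *For some directions $v_1,v_2$, the function $D=\det(\partial_{v_i}\partial_{v_k}H)_{i,k=1,2}$ does not vanish to infinite order at $0$.*

*Then there is a neighborhood $U$ of $y$ such that the following hold when $\phi$ is supported in $U$.*

1. *$M$ is bounded on $L^p$ for all $p>p_0$.*
2. *Suppose that $d>2$, that $\phi\ge0$ and $\phi(y)>0$, and that the tangent plane at $y$ misses the origin. Then $M$ is unbounded on $L^p$ for all $p\le d$.*

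For analytic $g$, condition (B) is equivalent to the hypothesis of [G, Theorem 1.1] that the Hessian does not have rank $\le1$ everywhere. Indeed, at a point of rank at least two, take orthonormal eigenvectors $v_1,v_2$ with nonzero eigenvalues. Then $D$ is analytic and not identically zero. Cases a), b) and c) of that theorem are $p_0=2$, $p_0=d>2$ and $p_0=m>\max(2,d)$.

### Previous work

The only proof of the full theorem that I know is the original one. It uses the resolution of singularities and the integrability theorem of [G1], together with an analytic family of measures carrying three damping factors. It also requires a study of the Newton polyhedron of an auxiliary function, and polynomial approximation on frequency-dependent boxes. For sharpness it quotes [IS1] and [G1].

Results that go further are known in special settings:

- for $n=2$ [IKM, G2];
- for convex hypersurfaces [IS2];
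- for polynomial graphs in $\mathbb R^4$ with zero Gaussian curvature [IT];
- for Fourier decay of order $1/2$, where Oh [O] obtains all $p>2$ using decoupling;
- for analytic hypersurfaces near a point whose tangent plane contains the origin, where Lee, Lee, Oh and Oh [LLOO] obtain all $p>2$.

None of these contains the theorem above.

### What is new

The contribution of this paper is the proof, which rests on two simplifications.

First, the Newton polyhedron and the Hessian condition are used separately. The polyhedron shows that the Littlewood–Paley pieces of $M$ are uniformly bounded on $L^q$ for $q>p_0$. Condition (B), through a subtraction and one interpolation, then turns this uniform bound into geometric decay. We never estimate an oscillatory integral localized to the set where $D$ is small. That estimate is the most delicate part of [G, §5].

Second, the one derivative bound needed from the face polynomials follows from a short compactness argument (Lemma 3). This replaces the resolution of singularities.

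From [G] I keep the decomposition into boxes and level sets of second derivatives, and the frequency-dependent threshold for $D$. Summing over rescaled pieces in place of damping is familiar from [I, IKM]. Interpolating a uniform bound with a decaying one is also the scheme of [O, LLOO], where the decay comes from local smoothing.

### Tools

Besides Plancherel's theorem and the Hardy–Littlewood maximal theorem, we use three standard analytic facts.

- **Van der Corput's lemma** [S, Ch. VIII]. If $\varphi$ is real and $|\varphi''|\ge\lambda$ on an interval $J$, then $|\int_Je^{i\varphi}a|\le C\lambda^{-1/2}(\sup_J|a|+\int_J|a'|)$.
- **The sublevel estimate** [CCW]. If $l\ge1$ and $|f^{(l)}|\ge c$ on an interval $J$, then $|\{x\in J:|f(x)|\le s\}|\le C_l(s/c)^{1/l}$. By Fubini's theorem, a similar bound holds for a directional derivative on a bounded cube.
- **Marcinkiewicz interpolation.** A sublinear operator with norms $A_q$ on $L^q$ and $A_\infty$ on $L^\infty$ has norm at most $C_{p,q}A_q^{q/p}A_\infty^{1-q/p}$ on $L^p$, for $q<p<\infty$.

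## 2. Setup and two standard estimates

Invertible linear maps of $\mathbb R^{n+1}$ commute with dilations, so they do not affect the boundedness of $M$. Apply the shear $(X',X_{n+1})\mapsto(X',X_{n+1}-\nabla g(z)\cdot X')$. The measure $\phi\,dS$ becomes the image $\mu$ of $\psi(x)\,dx$ under
$$x\mapsto(z+x,\ b+H(x)),\qquad b=g(z)-z\cdot\nabla g(z).$$
Here $\psi$ is smooth and supported near $0$, and we call it the *density* of $\mu$. The tangent plane at $y$ misses the origin exactly when $b\ne0$.

We may take $v_1,v_2$ orthonormal, since changing the basis of their span multiplies $D$ by a nonzero constant.

Fix a smooth even function $\beta_0:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\beta(r)=\beta_0(r)-\beta_0(2r)$. Then $\beta\ge0$ is supported in $\frac12\le|r|\le2$, and $\sum_{l\in\mathbb Z}\beta(2^lr)=1$ for $r\neq0$.

For a compactly supported complex measure $\nu$, define Schwartz functions $\nu^j$ by
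$$\widehat{\nu^0}(\xi)=\beta_0(|\xi|)\,\hat\nu(\xi),\qquad \widehat{\nu^j}(\xi)=\beta(2^{-j}|\xi|)\,\hat\nu(\xi)\quad(j\ge1).$$
Let $[\nu]_{j,p}$ be the norm on $L^p$ of the operator
$$f\mapsto\sup_{t>0}|T_tf|,\qquad T_tf(X)=\int f(X-tY)\,\nu^j(Y)\,dY.$$
This quantity is subadditive in $\nu$, including over series that converge in the total variation norm $\|\nu\|$.

By the Hardy–Littlewood theorem, $[\mu]_{0,p}<\infty$. The case $p=\infty$ being trivial, part 1 of the theorem therefore follows from
$$\sum_{j\ge1}[\mu]_{j,p}<\infty\qquad(p_0<p<\infty).\tag{1}$$

The first lemma is the classical square function argument; compare [SS, R].

**Lemma 1.** *Let $\nu$ be supported in a fixed ball, and let $j\ge1$. Then $[\nu]_{j,\infty}\lesssim\|\nu\|$. If $|\hat\nu(\xi)|\le B|\xi|^{-\sigma}$ for all $\xi\neq0$, where $0<\sigma<1$, then*
$$[\nu]_{j,p}\lesssim\|\nu\|^{1-2/p}\big(2^{j(1/2-\sigma)}B\big)^{2/p}\qquad(2\le p<\infty).$$

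*Proof.* The first claim holds because $\|\nu^j\|_1\lesssim\|\nu\|$. By interpolation, it remains to treat $p=2$.

Let $\zeta\in C_c^\infty$ equal $1$ on the ball. Since $\nu=\zeta\nu$, the function $\nabla\hat\nu$ is a constant multiple of $(\nabla\hat\zeta)*\hat\nu$. Hence $|\nabla\hat\nu(\xi)|\lesssim B|\xi|^{-\sigma}$.

The multipliers of $T_t$ and $t\partial_tT_t$ are thus supported where $t|\xi|\sim2^j$, and are $O(B2^{-j\sigma})$ and $O(B2^{j-j\sigma})$ respectively. For Schwartz $f$ we have $T_tf\to0$ as $t\to0$, so
$$\sup_{t>0}|T_tf|^2\le2\int_0^\infty|T_tf|\,|t\partial_tT_tf|\,\frac{dt}t.$$
Integrate in $X$, and apply the Cauchy–Schwarz inequality and Plancherel's theorem. This gives $[\nu]_{j,2}^2\lesssim B^22^{j(1-2\sigma)}$. ∎

**Lemma 2.** *Let $Q\subset\mathbb R^n$ be a cube of side at most $2$, and let $0<s\le K$. Let $h$ be real with $\|h\|_{C^3(Q)}\le K$. Let $a\in C_c^1(\mathbb R^n)$ be supported in $Q$, with $|a|\le K$ and $|\nabla a|\le K/s$. Put*
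$$I(\xi)=\int e^{-i\xi\cdot(u,h(u))}a(u)\,du.$$

*(a) Let $e$ be a unit vector. Suppose that on every line parallel to $e$, the function $a$ vanishes outside at most $K$ disjoint intervals, on each of which $|\partial_e^2h|\ge s/K$ and $a$ has variation at most $K$. Then $|I(\xi)|\lesssim(s|\xi|)^{-1/2}$.*

*(b) Suppose that, in some orthonormal coordinates, $|\partial_1^2h\,\partial_2^2h-(\partial_1\partial_2h)^2|\ge s$ on $\operatorname{supp}a$. Then $|I(\xi)|\lesssim s^{-4}|\xi|^{-3/4}$.*

*The implied constants depend only on $K$ and $n$.*

*Proof.* Write $\xi=(\xi',\xi_{n+1})$ and $\lambda=|\xi_{n+1}|$. Suppose first that $|\xi'|\ge C\lambda$ with $C$ large. In the direction $\xi'/|\xi'|$, the phase has first derivative of size $\gtrsim|\xi|$ and second derivative $O(|\xi|)$. One integration by parts gives $|I|\lesssim\min(1,(s|\xi|)^{-1})$, which implies both claims.

So assume $\lambda\gtrsim|\xi|$. Then (a) follows from van der Corput's lemma on each interval and Fubini's theorem.

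For (b), fix $u_3,\dots,u_n$ and work in the $(u_1,u_2)$ plane. The phase is $\lambda\varphi$, where $\varphi$ is $\pm h$ plus an affine function with bounded coefficients. Put $V=\nabla\varphi$ and $W=1+\lambda|V|^2$. Since $(1-iV\cdot\nabla)e^{i\lambda\varphi}=We^{i\lambda\varphi}$, we have
$$\int e^{i\lambda\varphi}a=\int e^{i\lambda\varphi}\Big(\frac aW+i\operatorname{div}\frac{aV}W\Big).$$
Because $|V||\nabla W|\lesssim W$, the last integrand is $O(s^{-1}W^{-1})$, and hence $O(s^{-1}\lambda^{-3/4}|V|^{-3/2})$.

The Jacobian matrix $V'$ is bounded and Lipschitz. On $\operatorname{supp}a$ we have $|\det V'|\ge s$, so $\|(V')^{-1}\|\lesssim1/s$ there. Thus, for a small constant $c$, the map $V$ is injective on $Q\cap\Delta$ whenever $\Delta$ is a disc of radius $cs$ centered in $\operatorname{supp}a$. Changing variables gives
$$\int_{\Delta\cap\operatorname{supp}a}|V|^{-3/2}\le s^{-1}\int_{v\in\mathbb R^2,\ |v|\le C}|v|^{-3/2}\,dv\lesssim s^{-1}.$$
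The planar section of $\operatorname{supp}a$ is covered by $O(s^{-2})$ such discs. Summing over them and integrating in $u_3,\dots,u_n$ proves (b). ∎

## 3. The Newton polyhedron

Let $\mathcal A$ be the set of minimal elements of $\{\alpha:H_\alpha\ne0\}$ in the coordinatewise order. It is nonempty by (B). It is finite because every antichain in $\mathbb N^n$ is finite (Dickson's lemma). Near $0$ we can write
$$H(x)=\sum_{\alpha\in\mathcal A}x^\alpha G_\alpha(x),\qquad G_\alpha\text{ smooth},\quad G_\alpha(0)=H_\alpha.\tag{2}$$
In the analytic case, assign each term of the Taylor series to some $x^\alpha$, $\alpha\in\mathcal A$, that divides it. In the smooth case, $\mathcal A$ contains a point on each axis. So for large $\ell$, every monomial of degree $\ell$ is divisible by such an $x^\alpha$. We then group the terms of Taylor's formula in the same way, using the remainder $\sum_{|\gamma|=\ell}x^\gamma R_\gamma(x)$ with $R_\gamma$ smooth. In both cases minimality gives $G_\alpha(0)=H_\alpha$. This is our only use of (A). Expansions of this kind are studied in [KN].

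Products and quotients of vectors will be taken coordinatewise. For small $\delta\in(\mathbb R\setminus\{0\})^n$, put
$$\Pi(\delta)=|\delta_1\cdots\delta_n|,\qquad\rho(\delta)=\max_{\alpha\in\mathcal A}|\delta^\alpha|,$$
$$h_\delta(u)=\frac{H(\delta u)}{\rho(\delta)}=\sum_{\alpha\in\mathcal A}\frac{\delta^\alpha}{\rho(\delta)}\,u^\alpha G_\alpha(\delta u).$$
Each derivative of $h_\delta$ is bounded on $[0,2]^n$, uniformly in $\delta$.

When all $|\delta_i|\le1$, the function $\alpha\mapsto\prod_i|\delta_i|^{\alpha_i}$ is convex and nonincreasing in each variable. It is therefore at most $\rho(\delta)$ on all of $N(H)$. Evaluating it at $(d,\dots,d)$ gives $\rho(\delta)\ge\Pi(\delta)^d$. Since also $|\delta_i|\ge\Pi(\delta)$, we get
$$\min\big(|\delta_1|,\dots,|\delta_n|,\rho(\delta)\big)\ge\Pi(\delta)^{p_0}.\tag{3}$$

The next statement corresponds to [G, Lemmas 3.6 and 3.7], and the use of Euler's identity comes from [G, Lemma 3.5]. Gilula [Gi] proved a related gradient bound for nondegenerate phases without resolution of singularities, using linear algebra and a recursive choice of constants.

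**Lemma 3.** *Let $\kappa=\max(2,m)$. There are $c>0$ and $0<r<\frac12$ with the following property. For every sufficiently small $\delta\in(\mathbb R\setminus\{0\})^n$, there are a unit vector $e$ and an integer $k\in[2,\kappa]$ such that*
$$|\partial_e^kh_\delta|\ge c\quad\text{on }Q=[1-r,1+r]^n.$$

*Proof.* By the uniform derivative bounds, it suffices to find such a lower bound at the point $\mathbf 1=(1,\dots,1)$. Suppose there is none. Then along some sequence $\delta\to0$, all derivatives of $h_\delta$ of orders $2,\dots,\kappa$ tend to zero at $\mathbf 1$.

After passing to a subsequence and reflecting coordinates, we may assume that all $\delta_i>0$ and that $\delta^\alpha/\rho(\delta)\to c_\alpha\in[0,1]$ for each $\alpha\in\mathcal A$. The set $\mathcal B=\{\alpha\in\mathcal A:c_\alpha>0\}$ is nonempty, and
$$h_\delta(u)\to P(u)=\sum_{\alpha\in\mathcal B}c_\alpha H_\alpha u^\alpha$$
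together with all derivatives. We show that $P$ is a rescaled face polynomial.

Write $\delta^\alpha/\rho(\delta)=\exp(-L_\delta(\alpha))$. Here $L_\delta$ is an affine function whose slopes $-\log\delta_i$ all tend to $+\infty$. It converges on $\mathcal B$ and tends to $+\infty$ on $\mathcal A\setminus\mathcal B$.

In the finite-dimensional space of affine functions, fix a complement $E$ to the subspace of those vanishing on $\mathcal B$. Split $L_\delta=L_\delta'+L_\delta''$, with $L'_\delta=0$ on $\mathcal B$ and $L_\delta''\in E$. Restriction to $\mathcal B$ is injective on $E$, so $L''_\delta$ converges to an affine function $L$. This has two consequences.

- Far along the sequence, $L'_\delta$ has positive slopes, vanishes on $\mathcal B$, and is positive on $\mathcal A\setminus\mathcal B$. Fix one such $\delta$. Then $F=N(H)\cap\{L'_\delta=0\}$ is a compact face, and $\{\alpha\in F:H_\alpha\neq0\}=\mathcal B$.
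- For $\alpha\in\mathcal B$ we have $c_\alpha=\exp(-L(\alpha))=Cx_*^\alpha$, for some $C>0$ and $x_*\in(0,\infty)^n$.

Hence $P(u)=CH_F(x_*u)$. So all derivatives of $H_F$ of orders $2,\dots,\kappa$ vanish at $x_*$.

Let $w_1,\dots,w_n>0$ be the slopes of $L'_\delta$. The polynomial $H_F$ has no constant or linear terms. So $H_F$ and each nonzero $\partial_iH_F$ are homogeneous of positive degree for the weights $w_i$. By Euler's identity, such a polynomial $R$ is a constant multiple of $\sum_iw_ix_i\partial_iR$, and so it vanishes wherever its gradient does.

Apply this first to each $\partial_iH_F$ and then to $H_F$. We find that $H_F$ has a zero of order greater than $\kappa\ge m$ at $x_*$, a contradiction. ∎

## 4. Proof of boundedness

### Step 1: a uniform bound

We claim that
$$\sup_{j\ge1}\,[\mu]_{j,q}<\infty\qquad\text{for every }q\in(p_0,\infty).\tag{4}$$
Fix $q_0$ with $p_0<q_0<q$.

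**The pieces.** Take $r$ and $Q$ from Lemma 3, and let $\Lambda=\{\pm(1+r)^l:l\in\mathbb Z\}^n$. Choose a smooth $\chi\ge0$, supported in $Q$, such that $\sum_{\delta\in\Lambda}\chi(x/\delta)=1$ off the coordinate hyperplanes.

If $U$ is small, then every $\delta$ for which $\psi(x)\chi(x/\delta)\not\equiv0$ is small enough for (3) and Lemma 3. For each such $\delta$, take $e$ and $k$ from that lemma. For $s\in2^{\mathbb Z}$, put
$$a_{\delta,s}(u)=\psi(\delta u)\,\chi(u)\,\beta\big(\partial_e^2h_\delta(u)/s\big).$$
Only $s\lesssim1$ occur, and $|\nabla a_{\delta,s}|\lesssim1/s$.

Let $\nu_{\delta,s}$ be the part of $\mu$ with density $a_{\delta,s}(x/\delta)$. By Rolle's theorem, $\partial_e^2h_\delta$ has at most $k-2$ zeros on each chord of $Q$ parallel to $e$. Its zero set in $Q$ is therefore null, and $\mu=\sum_{\delta,s}\nu_{\delta,s}$ in total variation.

**Mass.** If $k=2$, only $s\sim1$ occur. If $k\ge3$, the sublevel estimate for $\partial_e^2h_\delta$ gives $|\operatorname{supp}a_{\delta,s}|\lesssim s^{1/(k-2)}$. Since $k<q_0$, in both cases
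$$\|\nu_{\delta,s}\|\lesssim\Pi(\delta)\,s^{1/(q_0-2)}.\tag{5}$$

**Fourier decay.** Lemma 2(a) applies to $h_\delta$ and $a_{\delta,s}$, with $K$ independent of $\delta$ and $s$. If $k=2$, take as intervals the whole chords of $Q$ parallel to $e$. If $k\ge3$, cut each chord at the zeros of $\partial_e^2h_\delta$ and $\partial_e^3h_\delta$. By Rolle's theorem there are fewer than $2k$ of these. On each resulting piece $|\partial_e^2h_\delta|$ is monotone. So the part of that piece where $s/2\le|\partial_e^2h_\delta|\le2s$ is an interval, on which $a_{\delta,s}$ has variation $O(1)$.

The substitution $x=\delta u$ gives
$$|\hat\nu_{\delta,s}(\xi)|=\Pi(\delta)\,\big|I\big(\delta_1\xi_1,\dots,\delta_n\xi_n,\rho(\delta)\xi_{n+1}\big)\big|.$$
By Lemma 2(a) and (3),
$$|\hat\nu_{\delta,s}(\xi)|\lesssim\Pi(\delta)\,\big(s\,\Pi(\delta)^{p_0}|\xi|\big)^{-1/2}.\tag{6}$$

**Summation.** Insert (5) and (6) into Lemma 1 with $\sigma=\frac12$. Uniformly in $j$, we get
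$$[\nu_{\delta,s}]_{j,q}\lesssim\Pi(\delta)^{1-p_0/q}\,s^{\theta},\qquad\theta=\frac1q\Big(\frac{q-2}{q_0-2}-1\Big).$$
Both exponents are positive. The sum over dyadic $s\lesssim1$ and over $\delta\in\Lambda\cap[-1,1]^n$ is therefore a product of convergent geometric series. This proves (4).

### Step 2: from a uniform bound to decay

Let $p_0<q<p<\infty$. Fix $j\ge1$ and put $\tau=2^{-j/32}$. Split $\mu=\mu'+\mu''$, where

- $\mu'$ has density $\psi\cdot(1-\beta_0(D/\tau))$, supported where $|D|\ge\tau$;
- $\mu''$ has density $\psi\cdot\beta_0(D/\tau)$, supported where $|D|\le2\tau$.

Lemma 2(b), with $h=H$ and $s=\tau$, gives $|\widehat{\mu'}(\xi)|\lesssim2^{j/8}|\xi|^{-3/4}$. By Lemma 1,
$$[\mu']_{j,p}\lesssim2^{-j/(4p)},\qquad[\mu']_{j,q}\lesssim2^{-j/(4q)}.$$

We bound $\mu''$ on $L^q$ by subtraction. By (4),
$$[\mu'']_{j,q}\le[\mu]_{j,q}+[\mu']_{j,q}\lesssim1.$$

On $L^\infty$ we use its small mass. By (B), $\partial_e^lD(0)\ne0$ for some unit vector $e$ and some $l\ge0$. If $U$ is small, this derivative is bounded away from zero on a cube containing $\operatorname{supp}\psi$. The sublevel estimate then gives
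$$[\mu'']_{j,\infty}\lesssim\|\mu''\|\lesssim\tau^{\varepsilon},\qquad\varepsilon=\frac1{l+1}.$$
(If $l=0$, then $\mu''=0$ for small $\tau$.)

Interpolating the last two bounds gives $[\mu'']_{j,p}\lesssim\tau^{\varepsilon(1-q/p)}$. Therefore
$$[\mu]_{j,p}\lesssim2^{-j/(4p)}+2^{-j\varepsilon(1-q/p)/32}.$$
This proves (1). Neither restriction placed on $U$ depends on $p$, so part 1 of the theorem follows. ∎

## 5. Proof of sharpness

As in [IS1], we test $M$ on functions concentrated near a hyperplane parallel to the tangent plane. We now have $b\neq0$, $\psi\ge0$ and $\psi(0)>0$.

Take a supporting hyperplane of $N(H)$ at the boundary point $(d,\dots,d)$. It gives weights $w_i\ge0$ with $\sum w_i=1$ and $w\cdot\alpha\ge d$ on $N(H)$. For a small fixed $\eta>0$ and $l\geq1$, let
$$R_l=\{x:|x_i|\le\eta\,2^{-lw_i}\text{ for all }i\}.$$
Then $|R_l|=(2\eta)^n2^{-l}$, and $\psi\gtrsim1$ on $R_l$. By (2), we have $|H|\le C\eta^22^{-ld}\le2^{-ld}$ on $R_l$.

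Let $\zeta\in C_c^\infty(\mathbb R^n)$ be nonnegative and equal to $1$ on a large ball. Put
$$f_J(X)=\zeta(X')\sum_{l=1}^J2^l\beta_0(2^{ld}X_{n+1}).$$
At each point, the sum is at most twice the largest $2^l$ for which $l\le J$ and $|X_{n+1}|\le2^{1-ld}$. Hence
$$\|f_J\|_d^d\lesssim\sum_{l=1}^J2^{ld}\,2^{-ld}=J.$$
The functions $f_J$ are supported in a fixed compact set, so $\|f_J\|_p\lesssim J^{1/d}$ for every $p\le d$.

Now let $|X'|\le1$ and $t=X_{n+1}/b\in(0,1]$. The last coordinate of $X-t(z+x,b+H(x))$ is $-tH(x)$. Consequently
$$Mf_J(X)\ge\sum_{l=1}^J2^l\int_{R_l}\psi\gtrsim J.$$
These points $X$ form a fixed set of positive measure. Thus $\|Mf_J\|_p/\|f_J\|_p\gtrsim J^{1-1/d}$, which tends to infinity. This proves part 2 and completes the proof of the theorem. ∎

## References

[CCW] A. Carbery, M. Christ, J. Wright, *Multidimensional van der Corput and sublevel set estimates*, J. Amer. Math. Soc. 12 (1999), 981–1015.

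[Gi] M. Gilula, *Some oscillatory integral estimates via real analysis*, arXiv:1611.00107.

[G] M. Greenblatt, *Maximal averages over hypersurfaces and the Newton polyhedron*, J. Funct. Anal. 262 (2012), 2314–2348; arXiv:1002.0109. Numbering follows the February 2010 version.

[G1] M. Greenblatt, *Oscillatory integral decay, sublevel set growth, and the Newton polyhedron*, Math. Ann. 346 (2010), 857–895.

[G2] M. Greenblatt, *$L^p$ boundedness of maximal averages over hypersurfaces in $\mathbb R^3$*, Trans. Amer. Math. Soc. 365 (2013), 1875–1900.

[IKM] I. Ikromov, M. Kempe, D. Müller, *Estimates for maximal functions associated with hypersurfaces in $\mathbb R^3$ and related problems of harmonic analysis*, Acta Math. 204 (2010), 151–271.

[IT] I. Ikromov, G. Toshpulatov, *Sharp estimates for the Fourier transform of surface-carried measures and maximal operators associated with hypersurfaces in $\mathbb R^4$ with vanishing Gaussian curvature*, arXiv:2602.18163.

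[I] A. Iosevich, *Maximal operators associated to families of flat curves in the plane*, Duke Math. J. 76 (1994), 633–644.

[IS1] A. Iosevich, E. Sawyer, *Oscillatory integrals and maximal averages over homogeneous surfaces*, Duke Math. J. 82 (1996), 103–141.

[IS2] A. Iosevich, E. Sawyer, *Maximal averages over surfaces*, Adv. Math. 132 (1997), 46–119.

[KN] J. Kamimoto, T. Nose, *Toric resolution of singularities in a certain class of $C^\infty$ functions and asymptotic analysis of oscillatory integrals*, arXiv:1208.3924.

[LLOO] J. B. Lee, J. Lee, J. Oh, S. Oh, *Maximal averages and non-transversality*, arXiv:2601.01880.

[O] S. Oh, *Maximal estimates for averages over degenerate hypersurfaces*, arXiv:2501.00858.

[R] J. L. Rubio de Francia, *Maximal functions and Fourier transforms*, Duke Math. J. 53 (1986), 395–404.

[SS] C. Sogge, E. M. Stein, *Averages of functions over hypersurfaces in $\mathbb R^n$*, Invent. Math. 82 (1985), 543–556.

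[S] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.
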